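\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\renewcommand{\k}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\loops}{loops}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CF}{CF}

\begin{document}

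\title[Self-extensions in $p$-rational blocks]{On self-extensions of irreducible modules in $p$-rational blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $B$ be a $p$-block of a finite group, with defect groups that are abelian or of exponent $p$. We prove that if the ordinary characters of $B$ are $p$-rational, then no irreducible $B$-module has a non-trivial self-extension. For every odd $p$ this fails in exponent $p^2$. In exponent $p$ we also bound self-extensions by the number of characters that are not $p$-rational, and embed them into the low degree cohomology of centralizers with trivial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $p>0$ and $G$ be a finite group. This paper addresses the following problem:

\vspace{2mm}
\noindent
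{\bf Self-extensions Problem.}
{\em Find properties of $G$, or of a block of $\k G$, which force $\Ext^1_G(D,D)=0$ for all its irreducible modules $D$.}

\vspace{2mm}
The best known instance is the Kleshchev--Martin conjecture, that this vanishing holds for symmetric groups when $p>2$. Partial results were obtained by Kleshchev and Sheth \cite{KS}, by Geranios, Kleshchev and Morotti \cite{GKM}, and by Morotti \cite{Mo}. The conjecture has just been proved by Boehmler and Marczinzik \cite{BoM}, and Brundan, Savage and Webster \cite{BSW} have extended the proof to a class of cyclotomic KLR algebras. For groups of Lie type in defining characteristic the problem goes back to Humphreys \cite{Hu}, see also \cite{BNP}.

All these arguments use structure that a general finite group does not have, such as translation functors or an ambient algebraic group. Much less is known for arbitrary groups. For a finite dimensional $\k$-algebra $\La$, put
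$$
\loops(\La):=\sum_D\dim\Ext^1_\La(D,D),
$$
the sum being over the isomorphism classes of irreducible $\La$-modules. For a block $B$ with $k(B)$ ordinary and $l(B)$ Brauer irreducible characters, a theorem of Brandt \cite{Br} gives $\loops(B)\leq k(B)-l(B)$. For blocks with cyclic defect groups the answer can be read off the Brauer tree, see \cite[Lemma 7.1]{GHT}. Tiep and Zalesskii \cite{TZ} observed that an irreducible module which lifts to a ramified representation in characteristic $0$ has a non-trivial self-extension.

Our first result goes in the opposite direction to this last observation, and needs no lifting. Recall that a character of $G$ is {\em $p$-rational} if its values lie in the field of $m$th roots of unity for some $m$ prime to $p$. We call a block $B$ {\em $p$-rational} if every $\chi\in\Irr(B)$ is $p$-rational.

\begin{MainTheorem}\label{TA}
Let $p>2$ and $B$ be a $p$-rational block of $\k G$ whose defect groups are abelian or have exponent $p$. Then $\Ext^1_G(D,D)=0$ for every irreducible $B$-module $D$.
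\end{MainTheorem}

Theorem~\ref{TA} is deduced in Section~\ref{SAB} from the following bound. The {\em $p$-conjugacy classes} of $\Irr(B)$ are the orbits of the group of Galois automorphisms that fix all roots of unity of order prime to $p$.

\begin{MainTheorem}\label{TB}
Let $p>2$ and $B$ be a block of $\k G$ whose defect groups have exponent $p$. Let $r_1,\dots,r_n$ be the sizes of the $p$-conjugacy classes of $\Irr(B)$. Then
$$
\loops(B)\leq \sum_{i=1}^n\lfloor r_i/2\rfloor .
$$
In particular, $B$ has at least $2\loops(B)$ irreducible characters that are not $p$-rational. The same bound holds for $\loops(\La)$ whenever $\La$ is derived equivalent to $B$, or stably equivalent of Morita type to $B$.
\end{MainTheorem}

The last assertion is not formal, since derived equivalences can create and destroy self-extensions. This is the obstacle to transporting the vanishing from RoCK blocks to other blocks, a possibility raised in \cite{GKM}. We bound a larger space, spanned by the traces of first order deformations of {\em all} modules, and this space is invariant.

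The next result, proved in Section~\ref{SC}, gives a second criterion. It involves only cohomology with trivial coefficients, and it can apply when irrational characters are present.

\begin{MainTheorem}\label{TC}
Let $p>2$ and $B$ be a sum of blocks of $\k G$ whose defect groups have exponent $p$. There is an injective linear map
$$
\bigoplus_D\Ext^1_G(D,D)\longrightarrow\bigoplus_s\ \bigoplus_{j=1}^{(p-1)/2}H^{2j-1}(C_G(s),\k),
$$
where $D$ runs over the irreducible $B$-modules and $s$ over representatives of the $p$-regular classes of $G$. In particular, $\loops(B)=0$ if $H^i(C_G(s),\k)=0$ for all $p$-regular $s$ and all odd $i\leq p-2$.
\end{MainTheorem}

Both Theorem~\ref{TB} and Theorem~\ref{TC} are sharp for $SL_2(p)$, see Example~\ref{ESL}. It is natural to ask whether the assumption on defect groups is needed. In Section~\ref{SD} we show that it is, already at the next exponent:

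\begin{MainTheorem}\label{TD}
For every $p>2$ there is a solvable group $G$ such that all characters of $G$ are $p$-rational, the Sylow $p$-subgroups of $G$ have exponent $p^2$, and $\Ext^1_G(D,D)\neq0$ for some irreducible $\k G$-module $D$.
\end{MainTheorem}

For symmetric groups, Theorem~\ref{TA} covers exactly the blocks of weight less than $p$. So in that range the Kleshchev--Martin conjecture is a case of a theorem about all finite groups. We do not recover the result of \cite{BoM} in larger weights, and Theorem~\ref{TD} shows that $p$-rationality alone cannot account for it.

Section~\ref{SE} contains applications to alternating groups and to groups of Lie type. The main one is an analogue of the Kleshchev--Martin conjecture in non-defining characteristic:

\begin{MainTheorem}\label{TE}
Let $\bG$ be a connected reductive group, split over $\F_q$. Let $p>2$ be a good prime for $\bG$ which divides neither $|Z(\bG)/Z(\bG)^\circ|$ nor the order of the fundamental group of $[\bG,\bG]$. Suppose that $q$ is a primitive root modulo $p$. If $B$ is a unipotent block of $\k\bG(\F_q)$ with defect groups of exponent $p$, then $\loops(B)=0$.
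\end{MainTheorem}

The positive results all come from one formula, Proposition~\ref{PKey}. It shows that the trace of a first order deformation varies along a subgroup of order $p$ as a polynomial of degree at most $(p-1)/2$ with no constant term. A non-zero polynomial of this kind cannot be constant on $\F_p^\times$, which is what rationality would require. The classification of finite simple groups is not used.

\section{Preliminaries}

All algebras and modules are finite dimensional over $\k$. We refer to \cite{Na} for the character theory of blocks.

\subsection{Deformations and their traces}
Let $\La$ be a $\k$-algebra and $\k[\eps]$ be the ring of dual numbers, so $\eps^2=0$. A {\em deformation} is a $\La\otimes\k[\eps]$-module $\hat M$ which is free over $\k[\eps]$. Choosing a basis, we may write $\hat M=M\oplus\eps M$, with $a\in\La$ acting as
$$
\rho(a)+\eps\,\partial(a).
$$
Here $\rho:\La\to\End_\k(M)$ is a representation, and $\partial(ab)=\partial(a)\rho(b)+\rho(a)\partial(b)$. As a $\La$-module, $\hat M$ is a self-extension of $M$, and every class $\xi\in\Ext^1_\La(M,M)$ arises in this way. The map $\partial$ is determined by $\xi$ up to adding $a\mapsto[X,\rho(a)]$ with $X\in\End_\k(M)$. Therefore
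$$
f_\xi:\La\to\k,\quad a\mapsto\tr\partial(a)
$$
depends only on $\xi$, and does so linearly. We also denote it $f_{\hat M}$ and call it a {\em deformation trace}. It is the coefficient of $\eps$ in the trace of $a$ on $\hat M$ over $\k[\eps]$, so it vanishes on $[\La,\La]$. Let $\Def(\La)$ be the span of the deformation traces of all deformations.

The next lemma is a form of the observation behind Brandt's inequality, see \cite{Br,KoS}.

\begin{Lemma}\label{LInj}
The map $\bigoplus_D\Ext^1_\La(D,D)\to\Def(\La)$, $(\xi_D)\mapsto\sum_Df_{\xi_D}$, is injective. In particular, $\loops(\La)\leq\dim\Def(\La)$.
\end{Lemma}

\begin{proof}
Represent $\xi_D$ by $\rho_D+\eps\partial_D$ and suppose that $\sum_Df_{\xi_D}=0$. For $a$ in the radical $J$ of $\La$ and any $b\in\La$, we get
$$
0=\sum_D\tr\partial_D(ab)=\sum_D\tr\big(\partial_D(a)\rho_D(b)\big).
$$
The map $\La\to\prod_D\End_\k(D)$ is onto, so $\partial_D(a)=0$ for all $D$. Thus $J$ annihilates each of the extensions, and they all split.
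\end{proof}

\subsection{Stable equivalences}
Algebras $\La$ and $\La'$ are {\em stably equivalent of Morita type} if there are a $(\La',\La)$-bimodule $X$ and a $(\La,\La')$-bimodule $Y$, projective on both sides, such that $Y\otimes_{\La'}X\cong\La\oplus Q$ and $X\otimes_\La Y\cong\La'\oplus Q'$ for projective bimodules $Q,Q'$. By Rickard \cite[\S5]{Ri}, an algebra derived equivalent to a block is stably equivalent of Morita type to it.

\begin{Lemma}\label{LStable}
If $\La$ and $\La'$ are stably equivalent of Morita type then $\Def(\La)\cong\Def(\La')$.
\end{Lemma}

\begin{proof}
Write $X=e\La^n$ as a right module, for an idempotent $e\in M_n(\La)$. Then $b\in\La'$ acts on $X$ by a matrix $(b_{ij})\in eM_n(\La)e$. If $\hat M$ is a deformation over $\La$, then $X\otimes_\La\hat M=e\hat M^n$ is a deformation over $\La'$, and
$$
f_{X\otimes\hat M}(b)=f_{\hat M}\Big(\sum_ib_{ii}\Big).
$$
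So $f_{\hat M}\mapsto f_{X\otimes\hat M}$ extends to a linear map $\Def(\La)\to\Def(\La')$. Similarly, $Y$ gives a map in the other direction. The composite sends $f_{\hat M}$ to $f_{\hat M}+f_{Q\otimes\hat M}$.

Now $Q$ is a direct sum of bimodules $\La e_1\otimes_\k e_2\La$ with $e_1,e_2$ idempotents, and $e_2\hat M$ is free over $\k[\eps]$. Hence all traces of elements of $\La$ on $Q\otimes_\La\hat M$ lie in $\k$, that is, $f_{Q\otimes\hat M}=0$. So the composite is the identity, and by symmetry so is the other composite.
\end{proof}

\subsection{Characters of blocks}\label{SSBlocks}
Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with residue field $\k$, containing the $|G|$th roots of unity. Let $B$ be a block of $\k G$ and $b\in\cO G$ be the corresponding block idempotent. For an $\cO$-algebra $R$, let $\CF(B,R)$ be the set of class functions $\varphi:G\to R$ whose linear extension satisfies $\varphi(bg)=\varphi(g)$ for all $g\in G$. This is the image of an idempotent operator on the module of all class functions. So $\CF(B,\cO)$ is a full lattice in the span of $\Irr(B)$ over the fraction field of $\cO$, and
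$$
\Def(B)\subseteq\CF(B,\k)=\k\otimes_\cO\CF(B,\cO).
$$

We write $g=su$ for the decomposition of $g\in G$ into its $p$-regular part $s$ and its $p$-part $u$. Set
$$
G_1:=\{su\in G\mid u^p=1\}.
$$
The group $\F_p^\times$ acts on class functions supported on $G_1$ by
$$
(\gamma_a\varphi)(su):=\varphi(su^a)\qquad(a\in\F_p^\times,\ su\in G_1).
$$

\begin{Lemma}\label{LGalois}
Suppose that the defect groups of $B$ have exponent $p$.
\begin{enumerate}
\item[{\rm (i)}] All elements of $\CF(B,\cO)$ and $\CF(B,\k)$ are supported on $G_1$.
\item[{\rm (ii)}] The operators $\gamma_a$ permute $\Irr(B)$, and their orbits are the $p$-conjugacy classes.
\end{enumerate}
\end{Lemma}

\begin{proof}
A character $\chi\in\Irr(B)$ vanishes at $su$ unless $u$ lies in a defect group, see \cite[Corollary 5.9]{Na}. This gives (i).

Let $\sigma$ be a Galois automorphism which fixes the roots of unity of order prime to $p$ and raises $p$th roots of unity to the power $a$. Comparing eigenvalues gives $\sigma\circ\chi=\gamma_a\chi$. This character has the same values as $\chi$ on $p$-regular elements, so it lies in $B$. This gives (ii).
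\end{proof}

\section{Deformation traces on subgroups of order $p$}

From now on we assume that $p>2$.

\subsection{A lemma on nilpotent matrices}

\begin{Lemma}\label{LNil}
Let $M$ be a vector space and $x,y\in\End_\k(M)$ satisfy $(x+\eps y)^p=0$. If $z\in\End_\k(M)$ commutes with $x$, then
$$
\tr(yzx^i)=0\qquad\text{for all }i\geq(p-1)/2.
$$
\end{Lemma}

\begin{proof}
For $h\in\End_\k(M)$, put $N(h):=\sum_{a=0}^{p-1}x^ahx^{p-1-a}$. The assumption says that $x^p=0$ and $N(y)=0$. Hence
$$
\tr(yN(h))=\tr(N(y)h)=0
$$
for all $h$. Moreover $zN(h)=N(zh)$ whenever $z$ commutes with $x$. So it suffices to show that $x^{(p-1)/2}$ is in the image of $N$.

For this we may assume that $x$ has a single Jordan block, with basis $v,xv,\dots,x^{m-1}v$, where $m\leq p$. If $m\leq(p-1)/2$, then $x^{(p-1)/2}=0$. Otherwise $p-m\leq(p-1)/2$, and it is enough to show that $x^{p-m}$ is in the image of $N$. Let $h$ send $x^{m-1}v$ to $v$ and the other basis vectors to $0$. In the sum
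$$
N(h)x^iv=\sum_{a=0}^{p-1}x^ahx^{p-1-a+i}v\qquad(0\leq i<m)
$$
only the term with $a=p-m+i$ can be non-zero, and it equals $x^{p-m}x^iv$. So $N(h)=x^{p-m}$.
\end{proof}

\subsection{The trace formula}
Let $M$ be a $\k G$-module and let $\xi\in\Ext^1_G(M,M)$ be represented by $\rho+\eps\partial$. Put $\delta(g):=\partial(g)\rho(g)^{-1}$. Then
\begin{equation}\label{ECocycle}
\delta(gh)=\delta(g)+\rho(g)\delta(h)\rho(g)^{-1},
\end{equation}
and the cocycle $\delta$ represents $\xi$ in $H^1(G,\End_\k(M))$.

For $su\in G_1$, put $x:=\rho(u)-1$, so that $x^p=0$. Define
\begin{equation}\label{ELog}
\ell_u:=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}x^i
\qquad\text{and}\qquad
t_j(\xi;s,u):=\tr\big(\delta(u)\,\ell_u^{\,j-1}\rho(s)\big)\quad(j\geq1).
\end{equation}

\begin{Proposition}\label{PKey}
For $su\in G_1$ and $a\in\F_p$, we have
$$
f_\xi(su^a)=\sum_{j=1}^{(p-1)/2}\frac{t_j(\xi;s,u)}{(j-1)!}\,a^j.
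$$
\end{Proposition}

\begin{proof}
Let $g:=su^a$. By (\ref{ECocycle}), the map $h\mapsto\tr(\delta(h)\rho(g))$ is a homomorphism from $C_G(g)$ to the additive group of $\k$. It vanishes at $s$, as $s$ is $p$-regular. Evaluating it at $g$ gives
$$
f_\xi(su^a)=a\tr\big(\delta(u)\rho(u)^a\rho(s)\big).
$$
Since $x^p=0$, we have $\rho(u)^a=\sum_{i=0}^{p-1}a^i\ell_u^{\,i}/i!$. Hence
$$
f_\xi(su^a)=\sum_{j=1}^{p}\frac{t_j(\xi;s,u)}{(j-1)!}\,a^j.
$$

The element $u-1$ acts on the deformation as $x+\eps y$ with $y=\delta(u)\rho(u)$, so $(x+\eps y)^p=0$. As $\ell_u$ is $x$ times a polynomial in $x$, we can write $t_j(\xi;s,u)=\tr(yzx^{j-1})$ with $z$ commuting with $x$. By Lemma~\ref{LNil}, this is zero for $j>(p-1)/2$.
\end{proof}

\section{Proof of Theorems~\ref{TA} and \ref{TB}}\label{SAB}

\subsection{Exponent $p$}
We first prove Theorem~\ref{TB}. By Lemmas~\ref{LInj} and \ref{LStable}, it follows from:

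\begin{Proposition}\label{PBound}
Under the assumptions of Theorem~\ref{TB}, we have $\dim\Def(B)\leq\sum_i\lfloor r_i/2\rfloor$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LGalois}, $\F_p^\times$ acts on the lattice $\CF(B,\cO)$. Let $\omega:\F_p^\times\to\cO^\times$ be the Teichm\"uller character. Since $p-1$ is invertible in $\cO$, the lattice is the direct sum of its $\omega^j$-eigenspaces for $0\leq j\leq p-2$. The rank $m_j$ of the $\omega^j$-eigenspace is the multiplicity of $\omega^j$ in the permutation module on $\Irr(B)$. Reducing to $\k$, we see that
$$
E_j:=\{\varphi\in\CF(B,\k)\mid\gamma_a\varphi=a^j\varphi\text{ for all }a\in\F_p^\times\}
$$
has dimension $m_j$.

Let $f\in\Def(B)$. Its component in $E_j$ is $-\sum_{a\in\F_p^\times}a^{-j}\gamma_af$. By Proposition~\ref{PKey}, this is zero unless $1\leq j\leq(p-1)/2$. Thus
$$
\dim\Def(B)\leq m_1+\dots+m_{(p-1)/2}.
$$
An orbit of size $r$ contributes $1$ to $m_j$ if $(p-1)/r$ divides $j$, and $0$ otherwise. There are $\lfloor r/2\rfloor$ such $j$ between $1$ and $(p-1)/2$.
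\end{proof}

\subsection{Abelian defect groups}
If $B$ is $p$-rational then all $r_i$ equal $1$. Blocks of defect zero are semisimple. So Theorem~\ref{TA} follows from Theorem~\ref{TB} and the following standard fact.

\begin{Lemma}
If a $p$-rational block $B$ has an abelian defect group $P$, then $P$ is elementary abelian.
\end{Lemma}

\begin{proof}
Suppose that $u\in P$ has order $p^2$. Fix a maximal Brauer pair $(P,b_P)$ for $B$, and let $b_u$ be the block of $C_G(u)$ with $(\langle u\rangle,b_u)\leq(P,b_P)$.

By $p$-rationality, $\chi(su^{1+p})=\chi(su)$ for all $\chi\in\Irr(B)$ and all $p$-regular $s\in C_G(u)$. So the subsections $(u,b_u)$ and $(u^{1+p},b_u)$ have the same columns of generalized decomposition numbers. Such columns are non-zero, and those of non-conjugate subsections are orthogonal, see \cite[Lemma 5.13]{Na}. Hence the two subsections are conjugate.

As $P$ is abelian, they are conjugate under $N_G(P,b_P)$, see \cite{AB}. But $N_G(P,b_P)/C_G(P)$ has order prime to $p$, whereas the automorphism $u\mapsto u^{1+p}$ of $\langle u\rangle$ has order $p$. This is a contradiction.
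\end{proof}

\section{Proof of Theorem~\ref{TC}}\label{SC}

\subsection{Cohomology classes attached to a self-extension}
Let $W$ be the ring of Witt vectors of $\k$, and $\rho:G\to GL_n(\k)$ be the representation on a module $M$. Choose lifts $\tilde\rho(g)\in GL_n(W/p^2W)$ of the matrices $\rho(g)$, and define $e(g,h)\in M_n(\k)$ by
$$
\tilde\rho(g)\tilde\rho(h)=\big(1+p\,e(g,h)\big)\tilde\rho(gh).
$$
The class $e_M\in H^2(G,\End_\k(M))$ of the cocycle $e$ is the usual obstruction to lifting $M$ modulo $p^2$. It does not depend on the choices and is compatible with restriction to subgroups.

For a $p$-regular $s\in G$, the map
$$
\tr_s:\End_\k(M)\to\k,\quad X\mapsto\tr(X\rho(s))
$$
is a homomorphism of $C_G(s)$-modules. For $\xi\in\Ext^1_G(M,M)=H^1(G,\End_\k(M))$ and $j\geq1$, we define
$$
c_{s,j}(\xi):=(\tr_s)_*\Res^G_{C_G(s)}\big(\xi\cup e_M^{\,j-1}\big)\in H^{2j-1}(C_G(s),\k),
$$
where cup products are formed using the multiplication of $\End_\k(M)$. This class depends linearly on $\xi$.

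Let $U=\langle u\rangle\leq C_G(s)$ have order $p$. For $0\leq a,b<p$, put $\alpha(u^a):=a$, and put $\eta(u^a,u^b):=1$ if $a+b\geq p$ and $\eta(u^a,u^b):=0$ otherwise. These cocycles are the standard generators of $H^*(U,\k)$ in degrees $1$ and $2$. In particular, $\alpha\cup\eta^{j-1}$ spans the one-dimensional space $H^{2j-1}(U,\k)$.

\begin{Lemma}\label{LRes}
The restriction of $c_{s,j}(\xi)$ to $U$ is $t_j(\xi;s,u)\,\alpha\cup\eta^{j-1}$.
\end{Lemma}

\begin{proof}
Using a Jordan basis, lift $x=\rho(u)-1$ to a matrix $\tilde x$ over $W/p^2W$ with $\tilde x^p=0$. Since $\binom pi/p\equiv(-1)^{i-1}/i\pmod p$ for $0<i<p$, we have
$$
(1+\tilde x)^p=1+p\,\ell_u.
$$
The lifts $\tilde\rho(u^a):=(1+\tilde x)^a$, for $0\leq a<p$, therefore give the cocycle $e=\eta\,\ell_u$ on $U$.

The matrix $\ell_u$ is fixed by $U$. So the restriction of $c_{s,j}(\xi)$ is the cup product of the $1$-cocycle
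$$
u^a\mapsto\tr\big(\delta(u^a)\ell_u^{\,j-1}\rho(s)\big)
$$
with $\eta^{j-1}$. By (\ref{ECocycle}), this $1$-cocycle is $t_j(\xi;s,u)\,\alpha$.
\end{proof}

\subsection{Injectivity}
We can now prove Theorem~\ref{TC}. Send a family $(\xi_D)$ to the family of classes $\sum_Dc_{s,j}(\xi_D)$. Suppose that all these classes vanish, and let $f:=\sum_Df_{\xi_D}$.

By Lemma~\ref{LRes}, $\sum_Dt_j(\xi_D;s,u)=0$ for each representative $s$, each $u\in C_G(s)$ of order $p$, and $1\leq j\leq(p-1)/2$. The same is trivially true for $u=1$. So the class function $f$ vanishes on $G_1$ by Proposition~\ref{PKey}. It vanishes outside $G_1$ by Lemma~\ref{LGalois}(i). Hence $f=0$, and all $\xi_D$ are zero by Lemma~\ref{LInj}. \qed

\begin{Example}\label{ESL}
Let $G=SL_2(p^r)$. Its self-extensions are known by \cite{AJL}, and we compare them with our bounds. The centralizer of a non-central $p$-regular element has order prime to $p$, so only $s=\pm1$ contribute in Theorem~\ref{TC}.

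Let $r=1$ and $p\geq5$. Then $H^i(G,\k)=0$ for $0<i<p-2$ and $H^{p-2}(G,\k)\cong\k$. The irreducible modules of dimensions $(p-1)/2$ and $(p+1)/2$ have non-trivial self-extensions, so the map in Theorem~\ref{TC} is an isomorphism for the sum of the two blocks of positive defect. Each of these blocks contains one of the two modules and exactly one pair of characters that are not $p$-rational. So equality holds in Theorem~\ref{TB}.

Let $r>1$ and $P$ be the upper unitriangular subgroup. For $i>0$, the space $H^i(P,\k)$ has a basis on which $\operatorname{diag}(c,c^{-1})$ acts by scalars $c^{-2n}$, where $n>0$ is a sum of at most $i$ powers of $p$. A positive multiple of $p^r-1$ has base $p$ digit sum at least $r(p-1)$. So there are no invariants for $0<i<r(p-1)/2$, and Theorem~\ref{TC} gives $\loops(\k G)=0$. For odd $r$ this does not follow from Theorem~\ref{TA}, as $G$ has characters that are not $p$-rational.
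\end{Example}

\section{Proof of Theorem~\ref{TD}}\label{SD}

\subsection{The group}
Let $q:=p^{p-1}$ and regard $\F_q$ as a subfield of $\k$. Since $(q-1)/(p-1)=1+p+\dots+p^{p-2}$ is divisible by $p-1$, we have
\begin{equation}\label{EPower}
\F_p^\times\subseteq\{c^{p-1}\mid c\in\F_q^\times\}.
\end{equation}

Let $V:=\F_q^{\,p}$, with coordinates indexed by $\F_p=\{0,1,\dots,p-1\}$. Let $T$ be the group of invertible diagonal matrices $d=(d_i)$ on $V$. Let $K$ be the group of affine maps $\pi:i\mapsto ai+b$ of $\F_p$, acting on $V$ by permuting coordinates, and put $\lambda(\pi):=a$. Define a homomorphism
$$
\theta:T\rtimes K\to\F_q^\times,\qquad\theta(d\pi):=\lambda(\pi)^{-1}\prod_id_i,
$$
and set
$$
H:=\ker\theta,\qquad G:=V\rtimes H.
$$
Then $G$ is a normal subgroup of the solvable group $\tilde G:=V\rtimes(T\rtimes K)$. If $\sigma\in K$ is the translation $i\mapsto i+1$, then $V\rtimes\langle\sigma\rangle$ is a Sylow $p$-subgroup of $G$. It is the wreath product of $(\F_q,+)$ by a group of order $p$, so it has exponent $p^2$.

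For $t\in\F_p^\times$, let $z_t\in T$ be the scalar matrix $t$, and let $\pi_t\in K$ be the map $i\mapsto ti$. Then
\begin{equation}\label{ETheta}
\theta(z_t)=t^p=t,\qquad\theta(\pi_t)=t^{-1}.
\end{equation}

Theorem~\ref{TD} follows from the next two propositions.

\subsection{Rationality}

\begin{Proposition}
All characters of $G$ are $p$-rational.
\end{Proposition}

\begin{proof}
It suffices to show that every $g=su\in G$ is conjugate in $G$ to $su^t$, for every positive integer $t$ prime to $p$. We also regard $t$ as an element of $\F_p^\times$. Since $G$ is normal in $\tilde G$, we are free to replace $g$ by a $\tilde G$-conjugate. Let $\pi$ be the image of $g$ in $K$. Either $\pi$ is a non-trivial translation or its order divides $p-1$.

\vspace{1mm}
{\sf Case 1:} $\pi$ is a non-trivial translation. The image of $g$ in $H$ is $d\pi$ with $\prod_id_i=1$. As $\pi$ is a $p$-cycle, $d\pi$ is $T$-conjugate to $\pi$. So we may assume that $g=v\pi$ with $v\in V$. In particular, $s=1$.

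Put $S(v):=\sum_iv_i$. For a non-trivial translation $\tau$, we have $(\tau-1)V=\ker S$. So $w\tau$ and $w'\tau$ are $V$-conjugate whenever $S(w)=S(w')$.

Now $g^t=w\pi^t$ with $S(w)=tS(v)$. By (\ref{ETheta}), the element $n:=z_t\pi_t$ lies in $H$, and $ngn^{-1}=w'\pi^t$ with $S(w')=tS(v)$. Hence $g$ is conjugate to $g^t$ in $G$.

\vspace{1mm}
{\sf Case 2:} the order of $\pi$ divides $p-1$. Then $V$ is a normal Sylow $p$-subgroup of $V\rtimes T\langle\pi\rangle$, so $u=v\in V$. By the Schur--Zassenhaus theorem we may assume that $s\in T\pi$. Note that $s$ fixes the vector $v$.

It suffices to find $y\in T\rtimes K$ which commutes with $s$, fixes $v$ and satisfies $\theta(y)=t^{-1}$. Indeed, then $z_ty$ lies in $H$, commutes with $s$, and sends $v$ to $tv$.

Suppose that some coordinate of $v$ is zero. Then $v$ vanishes on a whole orbit $O$ of $\pi$, and $|O|$ divides $p-1$. By (\ref{EPower}), there is $c\in\F_q^\times$ with $c^{|O|}=t^{-1}$. We take for $y$ the diagonal matrix with entries $c$ on $O$ and $1$ elsewhere.

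If no coordinate of $v$ is zero, then after conjugating by $T$ we have $v=(1,\dots,1)$. As $s$ fixes $v$, we get $s=\pi$. As $\theta(s)=1$, the map $\pi$ is a translation, and so $s=1$. We take $y=\pi_t$.
\end{proof}

\subsection{A self-extension}

\begin{Proposition}
There is an irreducible $\k G$-module $D$ with $\Ext^1_G(D,D)\neq0$.
\end{Proposition}

\begin{proof}
Let $A:=H\cap T=\{d\in T\mid\prod_id_i=1\}$. This is a normal abelian subgroup of $H$ of order prime to $p$, and $H/A\cong K$. Consider the linear character
$$
\mu:A\to\k^\times,\qquad\mu(d):=\prod_{i=0}^{p-1}d_i^{\,i}.
$$
Its $H$-conjugates are the characters $\mu_\pi(d)=\prod_id_{\pi(i)}^{\,i}$ for $\pi\in K$.

We claim that $\mu_\pi\neq\mu$ for $\pi\neq1$. If $\mu_\pi=\mu$, then the integers $\pi^{-1}(i)-i$, for $0\leq i<p$, are all congruent modulo $q-1$. They lie between $-(p-1)$ and $p-1$, and $q-1>2(p-1)$, so they are all equal. Their sum is $0$, so $\pi=1$.

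By Clifford theory, $D:=\Ind_A^H\mu$ is irreducible. Let $\rho$ be the corresponding representation of $H$, and inflate $D$ to $G$.

For $d\in A$, we have
$$
\mu_\sigma(d)=d_0^{\,p}\prod_{i=0}^{p-1}d_i^{\,i-1}=d_0^{\,p}\,\mu(d).
$$
Therefore the $H$-module $\End_\k(D)\cong\bigoplus_{\pi\in K}\Ind_A^H(\mu_\pi\mu^{-1})$ has a summand isomorphic to
$$
\{\psi:H\to\k\mid\psi(dh)=d_0^{\,p}\,\psi(h)\text{ for all }d\in A,\ h\in H\},
$$
on which $H$ acts by right translation. Sending $v\in V$ to the function $h\mapsto((hv)_0)^p$, we get a non-zero additive $H$-equivariant map $\phi:V\to\End_\k(D)$. It follows that
$$
vh\mapsto(1+\eps\phi(v))\rho(h)\qquad(v\in V,\ h\in H)
$$
is a deformation of the $\k G$-module $D$. The subgroup $V$ acts non-trivially on it, but trivially on $D\oplus D$. So the corresponding self-extension does not split.
\end{proof}

\section{Applications}\label{SE}

\subsection{Alternating groups}

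\begin{Corollary}
Let $B$ be a block of an alternating group which is covered by a block of the symmetric group of even weight $w<p$. Then $\loops(B)=0$.
\end{Corollary}

\begin{proof}
The defect groups of $B$ are abelian, so by Theorem~\ref{TA} it suffices to prove that $B$ is $p$-rational. Only the characters labelled by self-conjugate partitions $\nu$ can be irrational. Their values lie in $\mathbb Q(\sqrt{\pm h})$, where $h$ is the product of the diagonal hook lengths of $\nu$, see \cite[2.5.13]{JK}.

If $\nu$ has weight $w$, then exactly $w$ of its hook lengths are divisible by $p$, and these are at most $pw<p^2$. The hooks off the diagonal come in pairs. So the exponent of $p$ in $h$ is even, and the characters labelled by $\nu$ are $p$-rational.
\end{proof}

\subsection{Proof of Theorem~\ref{TE}}
Let $F$ be the Frobenius endomorphism of $\bG$ and $G:=\bG^F$. Let $\chi\in\Irr(B)$, let $u\in G$ have order $p$, and put $\bL:=C_\bG(u)$. By Theorem~\ref{TA}, Lemma~\ref{LGalois} and the fact that $q$ generates $\F_p^\times$, it suffices to prove that
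\begin{equation}\label{EFrob}
\chi(su^q)=\chi(su)\qquad\text{for all $p$-regular }s\in\bL^F.
\end{equation}
We use the following known results, which apply under our assumptions on $p$.
\begin{enumerate}
\item[(a)] $\bL$ is a Levi subgroup of $\bG$, the prime $p$ is good for $\bL$, and $p$ does not divide $|Z(\bL)/Z(\bL)^\circ|$, see \cite[\S13.2]{CE}.
\item[(b)] The function $s\mapsto\chi(su)$ on $p$-regular elements of $\bL^F$ is a linear combination of Brauer characters in unipotent blocks of $\bL^F$, see \cite[Th\'eor\`eme 3.2]{BrM}.
\item[(c)] These Brauer characters are linear combinations of restrictions of unipotent characters to $p$-regular elements, see \cite[Theorem A]{Ge}.
\item[(d)] Unipotent characters are fixed by inner-diagonal and field automorphisms, see \cite[\S2]{Ma}.
\end{enumerate}

Let $\bT$ be an $F$-stable maximal torus of $\bL$, so that $u\in\bT^F$. Since $\bG$ is split, there is $w\in N_\bG(\bT)/\bT$ such that $F(t)=wt^qw^{-1}$ for all $t\in\bT$. This automorphism $w$ of $\bT$ commutes with $F$, so $F(w)=w$. By Lang's theorem, $w$ has a representative $n\in G$.

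We have $nu^qn^{-1}=F(u)=u$, so $n$ normalizes $\bL$. The map $F_0:x\mapsto n^{-1}F(x)n$ is a Frobenius endomorphism of $\bL$ which commutes with $F$ and acts on $\bT$ by $t\mapsto t^q$. It is therefore split, and it induces on $\bL^F$ a field automorphism, up to an inner-diagonal one. On $\bL^F$ the map $F_0$ is conjugation by $n^{-1}$. So, by (b)--(d), the function $s\mapsto\chi(su)$ is invariant under conjugation by $n$. Hence
$$
\chi(su^q)=\chi(nsn^{-1}u)=\chi(su),
$$
which is (\ref{EFrob}). \qed

\begin{Example}
Let $G=E_8(q)$ and $p=7$, where $q$ is a primitive root modulo $49$, for instance $q=3$. The Sylow $7$-subgroups of $G$ are elementary abelian of order $7^4$. By Theorem~\ref{TE}, no irreducible module in a unipotent $7$-block of $G$ has a non-trivial self-extension.
\end{Example}

\end{document}
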